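\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\PP}{\boldsymbol{\cal P}}
\begin{document}

\begin{center}{\Large\bf STABLE REPRESENTATION OF QUDIT STATES\\ BY PROBABILITY VECTORS\\[1mm] WITH THE MINIMUM NUMBER OF DIRECTIONS}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A spin-$j$ state is encoded in the $(2j+1)(4j+1)$ probabilities of spin projections along $4j+1$ directions. We determine, up to a logarithmic factor, how stable this encoding can be. Its condition number is at least $\sqrt{4j+1}$ for any number of directions, and it is at least of order $j/\sqrt{\ln j}$ for every Newton--Young cone. We give exactly $4j+1$ explicit equiprobable directions with condition number $O(\sqrt j\,\ln^{19}j)$. A second construction removes the logarithm at the cost of an arbitrarily small fixed fraction of extra directions. We also show that $4j+1$ directions suffice to learn a state from the optimum number of copies among all single-copy measurements, up to a constant factor.
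\end{abstract}

\section{Introduction}

The state of a spin $j$ can be described by its tomogram $w(m,{\bf n})$, the probability of the projection $m$ along a unit vector ${\bf n}$ \cite{dm}. Finitely many directions already carry all the information. Newton and Young \cite{ny} used $4j+1$ directions equally spaced on a cone. No smaller number is enough, and almost any $4j+1$ directions will do \cite{ht}. Filippov and Man'ko \cite{fm} combined the corresponding probabilities into a single vector $\PP$ and inverted the map $\hat\rho\to\PP$ explicitly. They also asked for the directions minimizing the condition number $\mu$ of this map, and treated that question numerically for $j\le3$.

Perlin, Barberena, and Rey \cite{pbr} later obtained computable error bounds for a given set of directions and optimized them numerically. Guarantees for large $j$ follow from general sampling results, but need many more directions. A spherical $4j$-design gives the best possible value $\mu=\sqrt{4j+1}$ with $\Theta(j^2)$ directions \cite{brv}; see \cite{rud} for a recent use of designs in coherent-state measurements. The matrix Chernoff bound \cite{tropp}, used as in \cite{fhju}, gives $\mu=O(\sqrt j)$ with $O(j\ln j)$ random directions. To our knowledge, the growth of the optimum $\mu$ for $4j+1$ directions has remained unknown.

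The aim of this paper is to prove that
\begin{equation}\label{main}
\sqrt{4j+1}\ \le\ \min_{{\bf n}_1,\dots,{\bf n}_{4j+1}}\mu\ \le\ C\sqrt j\,\ln^{19}j\qquad(j\ge2)
\end{equation}
with an absolute constant $C$. Thus the vector of \cite{fm}, with no extra components, can be made nearly as stable as the whole tomogram.

The plan of the paper is the following.

In Sec.~2, the condition number is expressed through spherical harmonics. In Sec.~3, we analyze the Newton--Young cones. In Sec.~4, we modulate the latitude of the cone and prove (\ref{main}). In Sec.~5, the logarithm is removed by adding a few directions. Qubits and qutrits are considered in Sec.~6, and conclusions are drawn in Sec.~7.

\section{Probability Vectors and the Condition Number}

Put $n=2j$ and $d=2j+1$. The letters $c,C$ denote positive absolute constants. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Operators on the spin space carry the Hilbert--Schmidt norm.

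Let $\hat U(m,{\bf n})$ be the projector onto the eigenvalue $m$ of $\hat{\bf J}\cdot{\bf n}$. If the directions ${\bf n}_1,\dots,{\bf n}_N$ are chosen with probabilities $p_k$, then
\[
\PP=Q\hat\rho,\qquad {\cal P}(m,{\bf n}_k)=p_k\Tr\big(\hat\rho\,\hat U(m,{\bf n}_k)\big).
\]
The condition number $\mu$ is the ratio of the extreme singular values of $Q$. It bounds the relative error of the least-squares reconstruction: $\|\delta\hat\rho\|/\|\hat\rho\|\le\mu\|\delta\PP\|/\|\PP\|$.

We use the expansion $\hat U(m,{\bf n})=\sum_{L=0}^{n}f_L(m)\hat S_L({\bf n})$ \cite{fm,pbr}. Here $(f_L(m))$ is an orthogonal $d\times d$ matrix, and
\[
\hat S_L({\bf n})=\sum_{q=-L}^{L}z_{Lq}\,e^{-iq\varphi}\,\hat T_{Lq},\qquad z_{Lq}\,e^{iq\varphi}=\sqrt{\frac{4\pi}{2L+1}}\,Y_{Lq}(\theta,\varphi),
\]
where $\hat T_{Lq}$ are the orthonormal tensor operators. The degree-$L$ part of a Hermitian operator $\hat X$ is therefore described by the real spherical harmonic
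\[
\psi_L({\bf n})=\Tr\big(\hat X\hat S_L({\bf n})\big)=\sum_qc_qz_{Lq}e^{iq\varphi}.
\]
The squared norm of that part is $\|\psi_L\|^2:=\sum_q|c_q|^2$. We also put $\|\psi\|_N^2=N^{-1}\sum_k\psi({\bf n}_k)^2$.

\medskip\noindent{\bf Proposition 1}. For any directions and probabilities, $\mu\ge\sqrt{4j+1}$. For equiprobable directions,
\begin{equation}\label{mu}
\mu=\max\|\psi\|/\|\psi\|_N,
\end{equation}
where $\psi$ runs over nonzero real harmonics of a single degree $L\le n$.

$\square$ We have $\|Q\hat X\|^2=\sum_L\sum_kp_k^2\psi_L({\bf n}_k)^2$, so $Q^\dag Q$ is block diagonal. Since $\|\hat S_L({\bf n})\|=1$, every block has trace $\sum_kp_k^2$. The block $L=0$ is one-dimensional and gives the largest eigenvalue. The block $L=n$ has dimension $4j+1$. Both claims follow. $\blacksquare$

\section{Newton--Young Cones}

We replace $\theta$ by the Mercator coordinate $u$, defined by $\cos\theta=\tanh u$. A harmonic of degree $L$ then satisfies
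\begin{equation}\label{pde}
\psi_{uu}+\psi_{\varphi\varphi}+V(u)\psi=0,\qquad V(u)=L(L+1)/\cosh^2u,
\end{equation}
so that $z=z_{Lq}$ obeys $z''+(V-q^2)z=0$. Put $\lambda=L+\frac12$ and $\Omega_q=\sqrt{\lambda^2-q^2}$. An integer $q$ is of {\it even type} if $q\equiv L\pmod 2$, and of {\it odd type} otherwise. The function $z_{Lq}(u)$ is even or odd accordingly.

Let $\kappa_s=4^{-s}\binom{2s}{s}$. The standard equatorial values \cite{vmk} are $z(0)^2=\kappa_{(L-q)/2}\kappa_{(L+q)/2}$ for even type and $z'(0)^2=(L^2-q^2)\kappa_{(L-q-1)/2}\kappa_{(L+q-1)/2}$ for odd type. The sequence $(4s+1)\kappa_s^2$ increases from $1$ to $4/\pi$, and $(2s+1)^2\kappa_s^2/(4s+3)$ decreases from $1/3$ to $1/\pi$. Hence
\begin{equation}\label{equator}
\frac1{2\Omega_q}\le z(0)^2\le\frac2{\pi\Omega_q}\ \ \text{(even type)},\qquad
\frac{2\Omega_q}\pi\le z'(0)^2\le\frac{2\Omega_q}3\ \ \text{(odd type)}.
\end{equation}

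\noindent{\bf Lemma 1}. Let $b\ge1$ and $u=\pi/(4b)$.

(i) If $\Omega_q\le b$, then $z(u)^2\ge1/(4\Omega_q)$ for even type and $z(u)^2\ge\Omega_q/(\pi b^2)$ for odd type.

(ii) If $\lambda\le b^2$ and $\Omega_q\ge2b$, then $z(u)^2\le1/\Omega_q$.

$\square$ Since $V-q^2\le\Omega_q^2$, Sturm comparison gives $|z(u)|\ge|z(0)|\cos\Omega_qu$ for even type and $|z(u)|\ge|z'(0)|\Omega_q^{-1}\sin\Omega_qu$ for odd type. Now (i) follows from (\ref{equator}) and $\sin(\pi x/4)\ge x/\sqrt2$ on $[0,1]$.

The quantity $z'^2+(V-q^2)z^2$ does not increase for $u\ge0$ and starts at no more than $2\Omega_q/3$. In case (ii), $V-q^2\ge\Omega_q^2-\frac14-\lambda^2u^2\ge\frac34\Omega_q^2$. $\blacksquare$

\medskip\noindent{\bf Proposition 2}. Take $N=4j+1$ equiprobable directions with $\varphi_k=2\pi k/N$ and a common value of $u$.

(i) For every $u$ and $j\ge2$, we have $\mu\ge cj/\sqrt{\ln j}$.

(ii) For $u=\pi/(4d)$, we have $\mu\le3d$. Moreover, $\nu$ copies of any state yield an unbiased linear estimate $\tilde\rho$ with $\mathbb E\|\tilde\rho-\hat\rho\|^2\le9d^2/\nu$.

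$\square$ The functions $e^{iq\varphi_k}$, $|q|\le n$, are orthogonal, so $\mu=\max_{L,q}|z_{Lq}(u)|^{-1}$.

(i) We may assume that $n$ is large and $\theta=\pi/2-x$ with $x\ge0$. If $x\le10/n$, then $|z_{10}|\le10/n$. If $x\ge2\sqrt{(\ln n)/n}$, then $|z_{nn}|\le\cos^nx\le n^{-2}$. In the remaining range, Laplace's formula \cite[Theorem 8.21.2]{sz} gives $|z_{L0}|\lesssim L^{-1/2}|\cos\lambda x|+L^{-3/2}$ for even $L$. As $L$ runs over even numbers in $[n/2,n]$, the phase $\lambda x$ crosses an interval longer than $\pi$ in steps of $2x$. For one of them $|\cos\lambda x|\le x$, so $|z_{L0}|\lesssim\sqrt{\ln n}/n$.

(ii) Lemma 1 gives $z_{Lq}^2\ge\Omega_q/(4d^2)\ge1/(8d^2)$. The inverse map is
\[
\hat\rho=\sum_{m,k}{\cal P}(m,{\bf n}_k)\hat{\cal D}(m,k),\qquad \hat{\cal D}(m,k)=\sum_{L,q}f_L(m)\,z_{Lq}^{-1}e^{iq\varphi_k}\hat T_{Lq}^\dag .
\]
Let $\tilde\rho$ be the average of $\hat{\cal D}(m,k)$ over the observed outcomes. By convexity, the sum of $1/\Omega_q$ over odd type is at most $\frac12\int_{-\lambda}^{\lambda}(\lambda^2-x^2)^{-1/2}dx=\pi/2$. Hence $\sum_qz_{Lq}^{-2}\le4d^2+\pi^2d^2/2<9d^2$. Since $\sum_Lf_L(m)^2=1$, we get $\|\hat{\cal D}(m,k)\|^2\le9d^2$. $\blacksquare$

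\medskip
By (ii), $O(d^3/\epsilon^2)$ copies suffice for accuracy $\epsilon$ in trace distance with constant probability. Every protocol that measures one copy at a time needs $\Omega(d^3/\epsilon^2)$ copies, even with arbitrary adaptive measurements \cite{chlls}. So this cone is optimal in order with respect to shot noise. By (i), however, every cone is far from the lower bound of Proposition 1.

\section{Modulated Cone}

Let $n$ be large and $N=2n+1$. Let $r$ be the smallest odd integer with $r\ge\ln^2n$. Put $M_i=r^{2i}$ and $s_i=r^{-i}$, and let $S$ be the largest index with $M_S\le n/r$. Define
\[
\sigma=\sqrt{1+r},\qquad h=\frac{s_S}{\sigma},\qquad \delta=\frac1{r^6\sqrt n},\qquad W(\varphi)=h+2\sum_{i=1}^Ss_i\cos M_i\varphi .
\]
Our directions are
\begin{equation}\label{dir}
\varphi_k=2\pi k/N,\qquad\cos\theta_k=\tanh\big(\delta W(\varphi_k)\big),\qquad k=1,\dots,4j+1 .
\end{equation}

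\noindent{\bf Theorem}. For all sufficiently large $j$, the equiprobable directions (\ref{dir}) have $\mu\le C\sqrt j\,\ln^{19}j$.

\medskip
Together with Propositions 1 and 2(ii), this proves (\ref{main}). The proof has three parts. We first invert the measurement to first order in $\delta$. Since the displacement $\delta W$ can span many wavelengths of a harmonic, we then study harmonics along the slowly varying part of the curve. Finally, we expand in the remaining part.

Fix $1\le L\le n$; the case $L=0$ in (\ref{mu}) is trivial. Put
\[
a(q)=L+1-|q|,\qquad t=\delta\sqrt L\le r^{-6}.
\]
Note that $S\le\sqrt r$ and $h\le r/\sqrt n$. For a function $G(\varphi)$, its Fourier coefficients are $G_q$, its spectrum is the set where $G_q\ne0$, and $\|G\|_2^2=\sum|G_q|^2$.

\subsection{Linearized Problem}

Near the equator, $\psi\approx\psi(\varphi,0)+u\,g(\varphi)$. The first term occupies the even-type frequencies with $|q|\le L$, so $g$ must be recovered from the other frequencies. For $|q|\le n$, put $x(q)=N/2-|q|$ and
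\[
v(q)=\begin{cases}0,&q\text{ of even type},\ |q|\le L,\\ \min\{L,|q|-L\},&q\text{ of even type},\ |q|>L,\\ \min\{L,x(q)\},&q\text{ of odd type}.\end{cases}
\]

\noindent{\bf Lemma 2}. Let $g$ be a real function with odd-type spectrum in $[-L,L]$. Put
\[
y_q=\frac1N\sum_kW(\varphi_k)g(\varphi_k)e^{-iq\varphi_k},\qquad Y^2=\sum_{|q|\le n}v(q)^{1/2}|y_q|^2 .
\]
Then $\sum_qa(q)^{-1/2}|g_q|^2\lesssim r^6Y^2$.

$\square$ Let $\eta_i=r^{-i/2}\big(\sum_{q>L-M_i/2}|g_q|^2\big)^{1/2}$. It suffices to prove
\begin{equation}\label{eta}
\eta_i\lesssim r^{9/4}Y\qquad(i\ge1).
\end{equation}
Indeed, $|g_{-q}|=|g_q|$. Group the frequencies $q\ge0$ by the least $i\ge1$ with $L-q<M_i/2$. In that group $a(q)\ge M_{i-1}/2$, so $\sum a^{-1/2}|g_q|^2\lesssim r\sum_{i\le S+2}\eta_i^2\lesssim r^6Y^2$.

{\it Descent.} Suppose $i\le S$ and $M_i\le n-L$. For $q$ of odd type with $L-M_i/2<q<L$, the frequency $q+M_i$ is of even type and lies in $(L+M_i/2,n]$. Since $N$ and all $M_l$ are odd, no other frequency of $Wg$ is congruent to it modulo $N$. Therefore
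\[
y_{q+M_i}=s_ig_q+\sum_{i<l\le S}s_l\,g_{q+M_i-M_l}.
\]
Here $q+M_i-M_l>L-M_{l+1}/2$. Taking norms gives
\begin{equation}\label{descent}
\eta_i\le\left(\frac{M_i}{\min\{L,M_i/2\}}\right)^{1/4}Y+\sum_{i<l\le S}r^{-(l-i-1)/2}\eta_{l+1}.
\end{equation}
If also $M_i\le4L$, this yields $\eta_i\le\sqrt2\,Y+(1+2r^{-1/2})\sup_{l>i}\eta_l$. At most $S\le\sqrt r$ such steps are needed, so the factors have a bounded product. It remains to prove (\ref{eta}) for the indices with $i>S$ or $M_i>\min\{n-L,4L\}$.

{\it Case $4L<M_S$.} Now $n-L\ge M_S$. Let $i$ be the least index with $M_i>4L$. For $l\ge i$ we have $\eta_l=r^{-l/2}\|g\|_2$, so the sum in (\ref{descent}) is at most $\eta_i/2$. Since $M_i\le4Lr^2$, we obtain $\eta_l\le\eta_i\lesssim r^{1/2}Y$.

{\it Case $4L\ge M_S$.} We use the odd-type frequencies $|q|\le n$. Let $B_i$ be the set of those with $x(q)<M_i$, and put $B_0=\emptyset$. For $i\le S$, the map $q\mapsto q-(N-M_i)\,{\rm sgn}\,q$ is an involution of $B_i$ that replaces $x$ by $M_i-x$. Let $J_i$ be its permutation matrix, extended by zero. On odd-type frequencies,
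\begin{equation}\label{hankel}
y=\Big(h+\sum_{i\le S}s_iJ_i\Big)g .
\end{equation}

We eliminate the scales one at a time by Schur complements, in the spirit of real-space decimation \cite{ma}. Start with $X_S=h$ and $y^{(S)}=y|_{B_S}$. Suppose that $(X_i+\sum_{l\le i}s_lJ_l)g=y^{(i)}$ on $B_i$. The set $B_i$ is the disjoint union of $B_{i-1}$, $J_iB_{i-1}$, and a $J_i$-invariant remainder. On the last two sets the equation reads
\begin{equation}\label{shell}
(X_i+s_iJ_i)g=y^{(i)}.
\end{equation}
Eliminating $g$ on $J_iB_{i-1}$ gives the equation of the same form on $B_{i-1}$, with
\[
X_{i-1}=X_i-s_i^2/X_i,\qquad y^{(i-1)}=\big(y^{(i)}-(s_i/X_i)J_iy^{(i)}\big)\big|_{B_{i-1}}.
\]
Our choice of $h$ gives $X_{i-1}=-rX_i$ and $|X_i|=s_i/\sigma$ at every step.

Put $Z_i=\sum_{l=1}^{i}r^{l/2}\|y^{(i)}|_{B_l\setminus B_{l-1}}\|_2$. Since $\sigma\sum_{l<i}r^{l/2}\le(1+3r^{-1/2})r^{i/2}$, we have $Z_{i-1}\le(1+3r^{-1/2})Z_i$. On $B_l\setminus B_{l-1}$ with $l\le S$, we have $v\ge x/4\ge M_{l-1}/8$. Thus
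\[
Z_i\lesssim Z_S\lesssim r^{1/2}\sqrt S\,Y\le r^{3/4}Y .
\]

Next put $\Gamma_i=r^{-i/2}\|g|_{B_i}\|_2$. On $J_iB_{i-1}$, solve (\ref{shell}) by dividing by $X_i$. On the remainder, use $\|(X_i+s_iJ_i)^{-1}\|\le2/s_i$. This gives
\[
\Gamma_i\le(1+\sigma)r^{-1/2}\,\Gamma_{i-1}+2\sigma Z_i\le(1+2r^{-1/2})\Gamma_{i-1}+2\sigma Z_i .
\]
Hence $\Gamma_i\lesssim r^{7/4}Y$ for $i\le S$. Outside $B_S$ we have $y=hg$ and $v\ge M_S/4$. Consequently $\|g\|_2\lesssim r^{7/4+S/2}Y$, so $\eta_i,\Gamma_i\lesssim r^{7/4}Y$ for $i>S$.

Finally, let $M_i>n-L$. Then $q>L-M_i/2$ implies $x(q)<2M_i<M_{i+1}$, and so $\eta_i\le r^{1/2}\Gamma_{i+1}\lesssim r^{9/4}Y$. $\blacksquare$

\subsection{Harmonics on a Slowly Varying Curve}

For $A\in\{1,2,4,\dots\}$ with $A\le L+1$, let ${\cal H}_A$ be the space of real degree-$L$ harmonics whose orders satisfy $A/2\le a(q)<4A$. Put $\omega=\omega_A=\sqrt{LA}$. On these orders, $\Omega_q^2\asymp L(L+1)-q^2\asymp\omega^2$. As in a paraproduct decomposition \cite{bony}, we split off the part of the curve that is slow at the scale $A$:
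\[
\gamma_A(\varphi)=2\delta\sum_{1\le i\le S:\ M_i\le A/r^2}s_i\cos M_i\varphi .
\]
For $\psi\in{\cal H}_A$, write $\psi^{(p)}(\varphi)=(\partial_u^p\psi)(\varphi,\gamma_A(\varphi))$.

A function $G$ is called {\it negligible} if $\sum(1+q^2)|G_q|\le n^Ce^{-r}\|\psi\|$. Since $e^{-r}\le n^{-\ln n}$, such terms are absorbed in all the estimates below, and we omit them.

\medskip\noindent{\bf Lemma 3}. For $\psi\in{\cal H}_A$ and $p\ge0$:

(i) The spectrum of $\psi^{(p)}$ consists of integers $q\equiv L+p\pmod2$. Up to a negligible term, the spectrum of $\psi^{(p)}/(p!\,\omega^p)$ lies within distance $A/r$ of the orders present in $\psi$.

(ii) $\omega^{1/2}\|\psi^{(0)}\|_2+\omega^{-1/2}\|\psi^{(1)}\|_2\asymp\|\psi\|$.

(iii) $\|\psi^{(p)}\|_2\lesssim p!\,\omega^{p-1/2}\|\psi\|$.

$\square$ (i) The parity follows from $\psi(\varphi+\pi,-u)=(-1)^L\psi(\varphi,u)$ and $\gamma_A(\varphi+\pi)=-\gamma_A(\varphi)$.

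For real $|u|\le\delta$ and complex $|\zeta|\le1.1/\omega$, we have
\begin{equation}\label{flat}
|V(u+\zeta)-L(L+1)|\lesssim L^2(\delta+|\zeta|)^2\lesssim L\le\omega^2 .
\end{equation}
The equation for $z_{Lq}$ and Gronwall's inequality then give $|z_{Lq}(u+\zeta)|\lesssim L$. In the strip $|{\rm Im}\,\varphi|\le r^2/A$,
\[
|\gamma_A(\varphi)-\gamma_A({\rm Re}\,\varphi)|\lesssim\frac{\delta r^2}{A}\sum_{M_i\le A/r^2}M_i^{1/2}\lesssim\frac{tr}{\omega}.
\]
So for $|\zeta|\le1/\omega$, the function $z_{Lq}(\gamma_A(\varphi)+\zeta)$ is analytic and $O(L)$ in this strip. Its Fourier coefficient at frequency $k$ is $O(Le^{-|k|r^2/A})$, and the part with $|k|>A/r$ is negligible. Cauchy's estimate in $\zeta$ proves (i). The same argument applies to the curves $\tau\gamma_A$, $0\le\tau\le1$.

(ii) We use an identity of Rellich type \cite{rellich}. By (\ref{pde}),
\[
\partial_u(\psi_u^2-\psi_\varphi^2+V\psi^2)+\partial_\varphi(2\psi_u\psi_\varphi)=V'\psi^2 .
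\]
Let $D_\tau$ and $g_\tau$ be the values of $\psi$ and $\psi_u$ on the curve $u=\tau\gamma_A(\varphi)$. The flux through this curve is
\[
I_\tau=\int\Big[(1+\tau^2\gamma_A'^2)g_\tau^2-D_\tau'^2+V(\tau\gamma_A)D_\tau^2\Big]\frac{d\varphi}{2\pi},
\qquad
\frac{dI_\tau}{d\tau}=\int\gamma_AV'(\tau\gamma_A)D_\tau^2\,\frac{d\varphi}{2\pi}.
\]
We have $|\gamma_A|\le\delta$ and $|\gamma_A'|\le1$. Both $|V(\tau\gamma_A)-L(L+1)|$ and $|\gamma_AV'(\tau\gamma_A)|$ are $O(L^2\delta^2)=O(t^2\omega^2)$. By (i), $L(L+1)-q^2\asymp\omega^2$ on the spectrum of $D_\tau$. Hence
\[
I_\tau\asymp\|g_\tau\|_2^2+\omega^2\|D_\tau\|_2^2,\qquad |I_\tau-I_0|\lesssim t^2\sup_\tau I_\tau .
\]
Thus $I_1\asymp I_0$, and $I_0\asymp\omega\|\psi\|^2$ by (\ref{equator}).

(iii) Let ${\cal T}(\zeta)$ send $\psi\in{\cal H}_A$ to $\psi(\varphi,\gamma_A(\varphi)+\zeta)\in L^2$. The operator ${\cal K}=L(L+1)+\partial_\varphi^2$ preserves ${\cal H}_A$ and has operator norm $O(\omega^2)$ there. By (\ref{pde}),
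\[
{\cal T}''=-{\cal T}{\cal K}+\big(L(L+1)-V(\gamma_A+\zeta)\big){\cal T}.
\]
Part (ii) bounds ${\cal T}(0)$ and ${\cal T}'(0)$. By (\ref{flat}) and Gronwall's inequality, the operator norm of ${\cal T}(\zeta)$ is $O(\omega^{-1/2})$ for complex $|\zeta|\le1/\omega$. Cauchy's estimate gives (iii). $\blacksquare$

\subsection{Proof of the Theorem}

$\square$ Let $\psi$ be any real harmonic of degree $L$. Write $\psi=\sum_A\psi_A$, where $\psi_A$ contains the orders with $A\le a(q)<2A$. There are $O(\sqrt r)$ blocks, so $\sum_A\|\psi_A\|\lesssim r^{1/4}\|\psi\|$. Evaluate each block on its own curve $\gamma_A$, and put
\[
D=\sum_A\psi_A^{(0)},\qquad g=\sum_A\psi_A^{(1)}.
\]
By Lemma 3(i), their spectra lie in $[-L,L]$ and are of even and odd type, respectively. For all integers $q$, let $\chi(q)=\min\{L,1+\big||q|-L\big|\}$ for even type and $\chi(q)=L$ for odd type. Define
\[
\|G\|_+^2=\sum_q(L\chi(q))^{1/2}|G_q|^2,\qquad\|g\|_-^2=\sum_q(La(q))^{-1/2}|g_q|^2 .
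\]

{\it Step 1: $D$ and $g$ control $\psi$.} We claim that
\begin{equation}\label{control}
\|\psi\|\lesssim r^{1/4}\big(\|D\|_++\|g\|_-\big).
\end{equation}
Let $\psi_B$ be a block of largest norm, so that $\|\psi\|\lesssim r^{1/4}\|\psi_B\|$. Only the blocks $B/2$, $B$, $2B$ contribute to the frequencies with $0.6B\le a(q)\le3.5B$. For these blocks $\omega_B\max|\gamma_A-\gamma_B|\lesssim tr$. By Lemma 3(iii) we may evaluate all three on $\gamma_B$, with an error $O(tr\|\psi_B\|)$ in the norm of Lemma 3(ii).

By the pigeonhole principle, there are $\alpha_1\in[0.6B,0.9B]$ and $\alpha_2\in[2.5B,3.5B]$ such that the orders with $a(q)$ within $2B/r$ of $\alpha_1$ or $\alpha_2$ have total norm $O(r^{-1/2}\|\psi_B\|)$. Discard these orders. By Lemma 3(i), the remaining orders inside the window $\alpha_1<a(q)<\alpha_2$ produce frequencies inside it, and those outside produce frequencies outside it. The inner part contains $\psi_B$. Applying Lemma 3(ii) to it gives
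\[
\|\psi_B\|\lesssim\|D\|_++\|g\|_-+(tr+r^{-1/2})\|\psi_B\|,
\]
which proves (\ref{control}).

{\it Step 2: expansion.} Put $\beta_A=\delta W-\gamma_A$. The measured function is
\begin{equation}\label{taylor}
F(\varphi)=\psi\big(\varphi,\delta W(\varphi)\big)=\sum_A\sum_{p\ge0}\beta_A^p\,\psi_A^{(p)}/p!\,.
\end{equation}
The norm $[G]=\sum_q(1+|q|/A)^{1/4}|G_q|$ is submultiplicative. Summing a geometric series over $M_i>A/r^2$, we find
\[
\omega_A[\beta_A-\delta h]\lesssim tr,\qquad\omega_A\,\delta h\le tr\sqrt{A/n}\,.
\]
These bounds imply
\begin{equation}\label{term}
\big\|\beta_A^p\,\psi_A^{(p)}/p!\big\|_+\lesssim(Ctr)^p\|\psi_A\|.
\end{equation}
To see this, consider first $(\beta_A-\delta h)^p\psi_A^{(p)}$. Its spectrum is of even type. When a frequency of $\psi_A^{(p)}$ is shifted by $k$, the resulting weight satisfies $(L\chi)^{1/4}\lesssim\omega_A^{1/2}(1+|k|/A)^{1/4}$. Young's inequality and Lemma 3(iii) then give the bound. Every other term of the binomial expansion contains a factor $\delta h$. For these terms we use $(L\chi)^{1/4}\le\omega_A^{1/2}(L/A)^{1/4}$, and the loss $(L/A)^{1/4}$ is offset by $\sqrt{A/n}$.

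The terms with $p>r$ contribute negligibly to the values of $F$, and we drop them. The spectrum of the rest lies in $[-2n,2n]$, because $rM_S\le n$. Let $R$ be the sum of the terms with $2\le p\le r$. Then
\begin{equation}\label{split}
F=\Big(D-\sum_A\gamma_A\psi_A^{(1)}\Big)+\delta Wg+R,
\end{equation}
\[
\|R\|_+\lesssim t^2r^{9/4}\|\psi\|,\qquad\|F-D\|_+\lesssim tr^{5/4}\|\psi\| .
\]
The bracket in (\ref{split}) has even-type spectrum in $[-L,L]$, since $A/r+A/r^2<A$. The weight $v$ vanishes there.

{\it Step 3: sampling.} Sampling at the points $\varphi_k$ adds up the Fourier coefficients in each residue class modulo $N$. A given $|q|\le n$ is congruent to at most two integers $q'\in[-2n,2n]$. If $q'\ne q$, then $q'$ has the opposite type and $|q'|=N-|q|$. It follows from the definitions that $v(q)\le\chi(q')$. For even-type $|q|\le L$ we also have $\chi(q)\le\chi(q')$. Since $v,\chi\le L$, Parseval's identity gives
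\[
\|D\|_+\lesssim\sqrt L\,\|\psi\|_N+\|F-D\|_+,\qquad L^{1/4}\delta\,Y\lesssim\sqrt L\,\|\psi\|_N+\|R\|_+,
\]
with $Y$ as in Lemma 2. That lemma states that $\|g\|_-\lesssim(r^3/t)\,L^{1/4}\delta\,Y$. Substituting in (\ref{control}), we arrive at
\[
\|\psi\|\lesssim r^{13/4}\delta^{-1}\|\psi\|_N+t\,r^{11/2}\|\psi\| .
\]
As $tr^{11/2}\le r^{-1/2}$, the last term can be absorbed for large $n$, uniformly in $L$. By (\ref{mu}), $\mu\lesssim r^{37/4}\sqrt n\lesssim\sqrt j\,\ln^{19}j$. $\blacksquare$

\section{Removing the Logarithm with Extra Directions}

Here we add small regular polygons to the cone of Proposition 2(ii). Fourier analysis on rings of different sizes is familiar from spherical sampling \cite{kkm}. We take the sizes to be Fibonacci numbers in order to control all degrees at once.

\medskip\noindent{\bf Proposition 3}. For every $j$ and $1\le K\le d$, there is an explicit set of $N<4j+1+72K$ equiprobable directions with $\mu^2\le318Nd/K$.

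$\square$ For each $s\ge0$ with $b=8^{-s}K\ge1$, put $T=2^{1-s}K\ge2b$. Let $M<M'$ be the two smallest Fibonacci numbers that are at least $4T$. Add a regular $M$-gon and a regular $M'$-gon on the cone $u=\pi/(4b)$. Their azimuthal offsets are irrelevant below, so all directions can be made distinct. Since $M+M'<18T$, fewer than $72K$ directions are added.

Let $\psi$ have degree $L$, and put $\Lambda=\sum\Omega_q|c_q|^2$. Let $E_*$ and $E_s$ be the sums of $\psi^2$ over the original cone and over level $s$. By Lemma 1(i),
\begin{equation}\label{base}
\Lambda\le4dE_*,\qquad\sum_{\rm even\ type}|c_q|^2\le2E_* .
\end{equation}
The orders with $\Omega_q>K$ contribute at most $\Lambda/K$ to $\|\psi\|^2$. Every other odd-type order lies in one of the sets $O_s=\{q\text{ of odd type}:b/8<\Omega_q\le b\}$. If $O_s$ is nonempty, then $\lambda\le b^2$, because $\Omega_q^2\ge\lambda$ for odd type.

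We claim that in this case the orders with $\Omega_q\le T$ are distinct modulo $M$ or distinct modulo $M'$. Suppose not. Then $\lambda>2T$, and these orders satisfy $\lambda-|q|\le T^2/\lambda<T$. A congruent pair must have opposite signs, so its difference lies in $[2\lambda-2T^2/\lambda,2\lambda]$. Hence $|kM-k'M'|\le2T^2/\lambda$ for some integers $k\ge1$ and $1\le k'\le2\lambda/M$. The golden ratio $\tau$ satisfies $|M'-\tau M|\le1/M$. It also satisfies $|k-\tau k'|\ge1/(3k')$, since $k^2-kk'-k'^2$ is a nonzero integer. Therefore
\[
|kM-k'M'|\ge\frac{M^2}{6\lambda}-\frac{2\lambda}{M^2}\ge\frac{8T^2}{3\lambda}-\frac{\lambda}{8T^2}>\frac{2T^2}{\lambda},
\]
a contradiction.

Use the polygon for which the orders are distinct, and call its size $M$. If $q\in O_s$, all other orders $q'\equiv q\pmod M$ have $\Omega_{q'}>T$. Apart from the two extreme members of this residue class, there are at most $2\lambda/M$ of them, each with $\Omega_{q'}^2\ge M\lambda$. So $\sum\Omega_{q'}^{-2}\le3/T^2$. Lemma 1(ii) and the Cauchy--Schwarz inequality give
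\[
\Big(\sum_{q'}|c_{q'}z_{Lq'}|\Big)^2\le\frac3{T^2}\sum_{q'}\Omega_{q'}|c_{q'}|^2 .
\]
Also $z_{Lq}^2\ge1/(26b)$ by Lemma 1(i). Solving for $c_q$ in the discrete Fourier transform on the polygon, we obtain
\[
\sum_{q\in O_s}|c_q|^2\le52b\Big(\frac{E_s}M+\frac{3\Lambda}{T^2}\Big)\le7E_s+39\cdot2^{-s}\frac\Lambda K .
\]
Summing over $s$ and using (\ref{base}) yields $\|\psi\|^2\le(318d/K)(E_*+\sum_sE_s)$. Now apply (\ref{mu}). $\blacksquare$

\medskip
For $0<\epsilon\le1$, take $K=\epsilon(4j+1)/72$, or use the cone alone if this number is below $1$. Then at most $(1+\epsilon)(4j+1)$ directions give $\mu\lesssim\sqrt{j/\epsilon}$.

\section{Examples: Qubits and Qutrits}

For low spins no modulation is needed. For a qubit, a cone has $z_{10}^2=\cos^2\theta$ and $z_{11}^2=\frac12\sin^2\theta$. At $\cos^2\theta=1/3$ the three directions are orthogonal and $\mu=\sqrt3$. This is the optimum identified in \cite{fm}, and it attains the bound of Proposition 1.

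For a qutrit, take five directions on the cone $\cos\theta=1/3$. Then $z_{10}^2=z_{20}^2=1/9$, $z_{11}^2=4/9$, $z_{21}^2=4/27$, and $z_{22}^2=8/27$. Thus $\mu=3$, while no set of directions can go below $\sqrt5$.

\section{Conclusions}

The smallest condition number of the $(2j+1)(4j+1)$-component probability representation is $j^{1/2+o(1)}$. It has the same exponent as for an unlimited number of directions, whereas the best Newton--Young cone gives $j^{1+o(1)}$. The directions (\ref{dir}) attain the exponent $1/2$. A fixed small fraction of extra directions gives the exact order $\sqrt j$. For shot noise, a nearly equatorial cone of $4j+1$ directions is already optimal up to a constant.

The Theorem is asymptotic. We have not optimized the power of the logarithm, and the bound improves on the plain cone only for very large $j$. Whether exactly $4j+1$ directions can achieve $\mu=O(\sqrt j)$ remains open.

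\end{document}
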